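\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}
\theoremstyle{remark}
\newtheorem*{eg*}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sfL}{\mathsf L}
\newcommand{\D}{\mathsf D}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\sh}{\operatorname{sh}}

\begin{document}

\title{Modular Alvis-Curtis duality beyond weight $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C33, 20C08, 20G43, 05E10}

\begin{abstract}
We determine the modular Alvis-Curtis duality for all unipotent blocks of weight $3$ of finite general linear groups in non-defining characteristic at least $5$. In blocks of arbitrary weight, and in every non-defining characteristic, we express the dual of each generic simple module in terms of chromatic symmetric functions. We also prove that the characters of generic simple modules of $q$-Schur algebras do not depend on the characteristic.
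\end{abstract}
\maketitle

\section{Introduction}

Let $q$ be a prime power and $\ell$ a prime not dividing $q$. Alvis-Curtis duality permutes the unipotent characters of ${\rm GL}_n(q)$ by conjugating the partitions which label them. In characteristic $\ell$ it comes from a derived equivalence \cite{CR}, and the dual of a simple module is only a virtual module. Expanding these duals in simple modules gives an integer matrix $(a_{\lambda\mu})$, which by a theorem of Ackermann and Schroll \cite{AS} carries the same information as the unipotent decomposition matrix. Explicit answers can therefore be expected only for particular blocks or particular modules.

Several such answers are known. The columns belonging to the Hecke algebra are given by the Mullineux involution \cite{AS}. Dudas and Jacon \cite{DuJ} identified one distinguished constituent of the dual of every simple module. For Rouquier blocks the matrix can be derived from the formulas of Leclerc and Miyachi \cite{LM}. Schroll and Tan \cite[Theorem 5.12]{ST} found the whole matrix for every block of weight $2$ when $\ell\ne2$, and we know of no formula for general blocks of larger weight. As for decomposition numbers, Low \cite{Low} proved that in weights $3$ and $4$ they do not depend on $\ell\ge5$. Chuang, Miyachi and Tan \cite{CMT} computed generic decomposition numbers in every weight in characteristic $0$, and left open whether these persist in positive characteristic. Neither work describes the inverse of the decomposition matrix, on which the duality depends.

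We extend the theorem of Schroll and Tan in two directions. Theorem \ref{T:three} gives the whole matrix for every block of weight $w\le3$ when $\ell>w$. Theorem \ref{T:generic} gives, for every weight $w$ and every $\ell$, the rows indexed by generic partitions. For fixed $w$, the proportion of generic partitions in a block tends to $1$ as the quantum characteristic $e$ grows. When $\ell>w$, the non-zero entries in these rows are, up to sign, Schur coefficients of chromatic symmetric functions, and they can be as large as $w!$. James's conjecture is false in general \cite{Wi,Sp}, so this requires us to show that generic simple modules stay simple on modular reduction. Theorem \ref{T:James} does so, and answers the question of \cite{CMT} for our class of generic partitions, which differs from theirs. We do not compute all the non-generic rows in weight $4$ or more.

Rather than invert the decomposition matrix, we write down simple characters directly. To $w$ points on the real line we attach a sum of Schur functions indexed by tableaux. Its dual has a closed form, and a graded version of it is bar-invariant. The tableaux and their degrees are Webster's \cite{We}, taken for a one-loop quiver and placed on the $e$-quotient, although we use none of his theorems. Our lattice path argument is that of Gasharov \cite{Ga}. The operators in our proof of bar-invariance resemble those used by Carlsson and Mellit \cite{CM} and by Kato \cite{Ka}.

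Section 2 fixes notation and recalls the results we quote. Section 3 introduces these sums and computes their duals. Sections 4 and 5 identify the simple characters, for generic partitions and in weight $3$ respectively, and Section 6 deduces the formulas for Alvis-Curtis duality.

\section{Background and Notations}

\subsection{Partitions}

Fix $e\ge2$. The \emph{beads} of a partition $\lambda$ are the elements of $\beta(\lambda)=\{\lambda_i-i\mid i\ge1\}$, and the \emph{runners} are the residue classes modulo $e$. Given an $e$-core $\kappa$, let $\theta_1<\dots<\theta_e$ be its largest beads on the $e$ runners. The \emph{rank} of a real number $x$ is $\rho(x)=|\{a\mid\theta_a\le x\}|$.

Let $\lambda$ have core $\kappa$ and weight $w$, and let $(\lambda^1,\dots,\lambda^e)$ be its quotient, where $\lambda^a$ is read from the runner of $\theta_a$. We call the $w$ nodes of the quotient the \emph{cells} of $\lambda$. The cell $(i,j)$ of $\lambda^a$ has \emph{position} $t=\theta_a+e(j-i)$. It records the $j$-th step, from $t$ to $t+e$, of the $i$-th largest bead on that runner. The positions $\tau_1(\lambda)\le\dots\le\tau_w(\lambda)$ of the cells determine $\lambda$, and their ranks are the \emph{ranks of $\lambda$}. Within a block, write $\mu\preceq\lambda$ if $\tau_k(\mu)\le\tau_k(\lambda)$ for all $k$. The relative sign $\sigma(\lambda)$ is the sign of the permutation by which the steps reorder the beads.

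Put $x^*=-1-e-x$. Conjugation replaces the $\theta_a$, and the positions of the cells, by their images under $*$. The quotient of $\lambda'$ is $((\lambda^e)',\dots,(\lambda^1)')$, and $\sigma(\lambda')=(-1)^{(e-1)w}\sigma(\lambda)$.

Every partition is uniquely $\mu+e\nu$ with $\mu$ \emph{restricted}, that is, with $\mu_i-\mu_{i+1}<e$ for all $i$. We have $\sigma(\mu+e\nu)=\sigma(\mu)$. If $\nu\ne\emptyset$, the largest bead of $\mu+e\nu$ is at least $\theta_e+e$. Hence
\begin{equation}\label{E:restricted}
\text{a partition whose ranks are all less than $e$ is restricted.}
\end{equation}

\begin{Def}
A partition with ranks $a_1\le\dots\le a_w$ is \emph{generic} if $1\le a_k\le e-1$ and $a_{k+1}-a_k\ge4$ for all $k$.
\end{Def}

Taking single cells in suitable components shows that, for $e\ge4w$, every block of weight $w$ has at least $\binom{e-3w+2}{w}$ generic partitions. The block itself has $e^w/w!+O(e^{w-1})$ partitions.

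\subsection{The $\mathfrak q$-Schur algebra and Alvis-Curtis duality}

Let $\mathbb F$ be a field of characteristic $p\ge0$, and let $\mathfrak q\in\mathbb F^\times$ have quantum characteristic $e$. We regard characters of the $\mathfrak q$-Schur algebras over $\mathbb F$ as symmetric functions, so that the Weyl module of highest weight $\lambda$ has character $s_\lambda$. Let $L_\lambda$ be the character of its simple head, and write $L^0_\lambda$ for this character when $p=0$. Let $L^{\rm cl}_\nu$ be the simple character of the classical Schur algebra over $\mathbb F$. It equals $s_\nu$ if $p=0$ or $p>|\nu|$.

Let $\omega$ be the involution $s_\lambda\mapsto s_{\lambda'}$, and define integers $a_{\lambda\mu}$ by
$$\omega L_\lambda=\sum_\mu a_{\lambda\mu}L_\mu .$$
When $p=\ell$ and $\mathfrak q=q\cdot1_{\mathbb F}$, the integer $a_{\lambda\mu}$ is the coefficient of $L(1,\mu')$ in the Alvis-Curtis dual of the simple ${\rm GL}_n(q)$-module $L(1,\lambda')$ \cite[Theorem 3.2]{AS}. Our labels are thus conjugate to those of \cite{ST}.

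Write $\Fr(g)=g(z_1^e,z_2^e,\dots)$. Let $J$ be the ideal generated by the $\Fr(g)$ with $g$ homogeneous of positive degree. It is stable under $\omega$.

\begin{thm}\label{T:known}\hfill
\begin{enumerate}
\item $L_\lambda\in s_\lambda+\sum_{\mu\prec\lambda}\Z s_\mu$.
\item If $\mu$ is restricted, then $L_{\mu+e\nu}=L_\mu\Fr(L^{\rm cl}_\nu)$. In particular, $J$ is spanned by the $L_\lambda$ with $\lambda$ not restricted.
\item If $\lambda$ is restricted, then $\omega L_\lambda\equiv L_{m(\lambda)}\pmod J$. Here $m$ is the Mullineux involution on restricted partitions, which depends only on $e$.
\item $L^0_\lambda=\sum_{\mu\preceq\lambda}\alpha_{\lambda\mu}L_\mu$ with $\alpha_{\lambda\mu}\ge0$ and $\alpha_{\lambda\lambda}=1$. If $\lambda$ has weight $w\le3$ and $p>w$, then $L_\lambda=L^0_\lambda$.
\end{enumerate}
\end{thm}

Part (1) follows from the Jantzen-Schaper formula \cite[Lemma 2.9]{T}. Part (2) is Steinberg's tensor product theorem \cite[\S3.2]{Do}. For (3) see \cite{Bru} and \cite[Lemma 2.3]{ST}. For (4) see \cite[Theorem 6.35]{Ma}, \cite[Corollary 3.6]{ST} and \cite{Low}.

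\subsection{Symmetric functions}

Signs are simplest if we put
$$\sfs_\lambda=\sigma(\lambda)s_\lambda,\qquad\sfL_\lambda=\sigma(\lambda)L_\lambda,\qquad\sfL^0_\lambda=\sigma(\lambda)L^0_\lambda,$$
and $\D=(-1)^{(e-1)w}\omega$ on blocks of weight $w$. Then $\D\sfs_\lambda=\sfs_{\lambda'}$ and $\D(f\Fr(g))=\D(f)\Fr(\omega g)$.

We use two standard models. In the first, $s_\lambda$ is the wedge of vectors $u_z$, $z\in\beta(\lambda)$, in decreasing order of $z$. Multiplication by a symmetric function adds the exponents of each of its monomials to the indices, as it does for alternants. In the second, the core is fixed and $\sfs_\lambda$ is identified with $\prod_as_{\lambda^a}[Z_a]$ for alphabets $Z_1,\dots,Z_e$. Put
$$A_a=Z_1+\dots+Z_a,\qquad s_\nu(a)=s_\nu[A_a],\qquad(a)=s_1(a)\qquad(0\le a\le e).$$
Multiplication by $\Fr(g)$ then becomes multiplication by $g[A_e]$, and $\D$ applies $\omega$ in each alphabet and reverses the order of the alphabets.

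\begin{thm}[\cite{LM}]\label{T:LM}
For the Rouquier core with $\theta_{a+1}-\theta_a=(N-1)e+1$ for all $a$, and for $\lambda$ of weight at most $N$, we have $\sfL^0_\lambda=\prod_as_{\lambda^a}(a)$.
\end{thm}

Stanley's chromatic symmetric function \cite{St} of a graph $\Gamma$ is $X_\Gamma=\sum_c\prod_jz_{c(j)}$, where $c$ runs over the proper colourings of the vertices $j$ by positive integers.

\subsection{Kazhdan-Lusztig bases}\label{S:KL}

We follow \cite{LT}, with $v$ in place of their $-q^{-1}$. Let $M$ be the free $\Z[v^{\pm1}]$-module on symbols $[\mathbf k]$, $\mathbf k\in\Z^n$. The extended affine Hecke algebra of ${\rm GL}_n$ acts on $M$. The generator $\pi$ of length zero and the Kazhdan-Lusztig generators $C_i$ $(1\le i<n)$ act by
$$
\pi[\mathbf k]=[k_2,\dots,k_n,k_1+e],\qquad
C_i[\mathbf k]=\begin{cases}[s_i\mathbf k]+v[\mathbf k],&k_i<k_{i+1};\\0,&k_i=k_{i+1};\\ [s_i\mathbf k]+v^{-1}[\mathbf k],&k_i>k_{i+1}.\end{cases}
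$$
Being a direct sum of antispherical modules, $M$ has a bar involution and a Kazhdan-Lusztig basis. This basis contains every $[\mathbf k]$ with $k_1\le\dots\le k_n<k_1+e$. Let $H_a$ be the Kazhdan-Lusztig element for the longest permutation of the first $a$ entries. The operators $\pi$ and $H_a$ commute with the bar involution, and their matrices in the Kazhdan-Lusztig basis have entries in $\mathbb N[v^{\pm1}]$ \cite[\S3]{Lu}.

For a set $\mathcal P$ of $a$ integers and a sequence $\mathcal Q$ of $n-a$ integers, put
$$[\mathcal P;\mathcal Q]=\sum v^{|\{i<j\,\mid\,k_i<k_j\}|}[k_1,\dots,k_a,\mathcal Q],$$
summed over the orderings $k_1,\dots,k_a$ of $\mathcal P$. This is $H_a$ applied to the increasing ordering. For $n\ge|\lambda|$, identify $s_\lambda$ with $[\mathcal P;\emptyset]$, where $\mathcal P$ consists of the $n$ largest beads of $\lambda$. The Kazhdan-Lusztig basis element indexed by these beads in decreasing order is
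$$G_\lambda=s_\lambda+\sum_{\mu\ne\lambda}g_{\mu\lambda}(v)s_\mu,$$
where $\mu$ runs over the block of $\lambda$. We have $g_{\mu\lambda}\in v\mathbb N[v]$ \cite{KT}, and Lusztig's character formula says that $G_\lambda|_{v=-1}=L^0_\lambda$ \cite{LT,VV}.

\section{Loadings}

In this section $\kappa$ is an arbitrary core and $w$ an arbitrary weight.

\begin{Def}
A \emph{loading} is a sequence $\x=(x_1<\dots<x_w)$ of real \emph{points} such that no point, and no difference of two points, is an integer. Two points are \emph{near} if they differ by less than $e$, and $\Gamma(\x)$ is the graph on $\{1,\dots,w\}$ recording this relation. The \emph{type} of $\x$ consists of $\Gamma(\x)$ and the ranks $\rho(x_k)$.

In a bijective filling of cells by points, the \emph{excess} of a cell is its entry minus its position. A \emph{tableau} $T$ for $\x$, of shape $\sh T=\lambda$, is such a filling of the cells of $\lambda$ in which the excess is positive and increases along rows and down columns.
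\end{Def}

Explicitly, the corner entry of $\lambda^a$ exceeds $\theta_a$, the entry to the right of $x$ exceeds $x+e$, and the entry below $x$ exceeds $x-e$. If $\x$ has a tableau of shape $\lambda$, then
\begin{equation}\label{E:bound}
\tau_k(\lambda)<x_k\quad\text{for all }k.
\end{equation}

The \emph{walls} of $\x$ are the numbers $\theta_a$ and $x_j\pm e$. Given $T$, let $t_k$ be the position of the cell containing $x_k$, and say that these walls \emph{end} at $\theta_a$ and $t_j\pm e$ respectively. We say that $k$ \emph{crosses} a wall if the wall is less than $x_k$ and its end is greater than $t_k$. Let $W_k$ be the number of walls crossed by $k$, and let $I_k=\{j<k\mid t_j>t_k\}$. The pairs $(j,k)$ with $j\in I_k$ are the \emph{inversions} of $T$. Define
$$\deg T=\sum_k(W_k-2|I_k|),\qquad B_\x=\sum_Tv^{\deg T}s_{\sh T},\qquad\chi_\x=\sum_T\sfs_{\sh T}.$$
These sums depend only on $\kappa$ and the type of $\x$. For $S\subseteq\{1,\dots,w\}$, let $\x_S$ be the corresponding subloading. We regard its reflection $\x_S^*$ as a loading for $\kappa'$. Reflection replaces a rank $a$ by $e-a$.

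Given $\lambda$, number its cells increasingly along rows and columns, and add to each position a small positive multiple of the number of the cell. This gives a loading $\x(\lambda)$ and a tableau $T_\lambda$ of shape $\lambda$ without crossings or inversions. Cells whose positions differ by $0$ or $e$ are comparable in the quotient, so the type of $\x(\lambda)$ is independent of the choices. By \eqref{E:bound} and Theorem \ref{T:known}(1),
\begin{equation}\label{E:occurs}
L^0_\lambda\text{ has non-zero coefficient in }\chi_{\x(\lambda)}.
\end{equation}

Call a set of points a \emph{chain} if no two of them are near.

\begin{lem}\label{L:paths}\hfill
\begin{enumerate}
\item $\chi_\x=\sum\bigwedge_{z\in\beta(\kappa)}u_{z+e|K_z|}$, summed over the decompositions of the set of points into possibly empty chains $K_z\subset(z,\infty)$.
\item The coefficient of $\sfs_\lambda$ in $\sfs_\mu\Fr(X_{\Gamma(\x)})$ is the number of fillings by $\x$ of the skew quotient $(\lambda^a/\mu^a)_a$ in which the excess increases along rows and down columns.
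\end{enumerate}
\end{lem}

\begin{proof}
The product $s_\mu\Fr(X_{\Gamma(\x)})$ is a sum like that in (1), taken over the beads of $\mu$ and without the condition $K_z\subset(z,\infty)$. In either sum, let the bead $z$ use the points of $K_z$ in increasing order, and let it step from $t$ to $t+e$ at time $x-t$ when it uses $x$. The chain condition says that these times increase, and the condition in (1) says that they are positive. All the times are distinct.

If two beads ever occupy the same position, exchange their later steps at the first such moment. This involution changes the sign of the wedge. The remaining terms are those in which the times, which are the excesses, also increase down columns. Each contributes $\sigma(\mu)\sigma(\lambda)s_\lambda$, where $\mu=\kappa$ in (1).
\end{proof}

Part (2) is the skew form of Gasharov's theorem \cite{Ga}. Write $\Gamma\setminus S$ for the graph obtained by deleting the vertices in $S$.

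\begin{thm}\label{T:conj}
For every loading $\x$, with graph $\Gamma$,
$$\D\chi_\x=\sum_{S\subseteq\{1,\dots,w\}}(-1)^{|S|}\,\chi_{\x_S^*}\,\Fr(\omega X_{\Gamma\setminus S}).$$
\end{thm}

\begin{proof}
Reflection changes the sign of the excess. So the tableaux for $\x^*_S$ of shape $\mu'$ correspond to the fillings of the cells of $\mu$ by $\x_S$ in which the excess is negative and decreases along rows and columns.

Apply $\D$ to the right-hand side. By Lemma \ref{L:paths}(2), the coefficient of $\sfs_\lambda$ in the result counts pairs consisting of a filling of the cells of $\lambda$ and a subdiagram $\mu$ of its quotient. The excess must be negative and decreasing on $\mu$, and increasing off $\mu$. Each pair has sign $(-1)^d$, where $d$ is the number of cells of $\mu$.

Suppose the least excess is negative, and let $c$ be its cell. If $c$ lies in $\mu$, it is removable from $\mu$; otherwise it is addable to $\mu$. Moving $c$ out of or into $\mu$ is a sign-reversing involution. In the remaining pairs every excess is positive, so $\mu$ has no cells and the filling is a tableau. The result is thus $\chi_\x$.
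\end{proof}

\begin{prop}\label{P:bar}
We have $B_\x=\sum_\lambda m_\lambda G_\lambda$, where each $m_\lambda\in\Z[v^{\pm1}]$ is bar-invariant and is either zero or has positive lowest coefficient. Moreover, $(-1)^{\deg T}\sigma(\sh T)$ is independent of $T$, so that $B_\x|_{v=-1}=\pm\chi_\x$.
\end{prop}

\begin{proof}
Take $n$ large. Call $\mathcal P$ the \emph{pool} and $\mathcal Q$ the \emph{queue} of $[\mathcal P;\mathcal Q]$, and let $d(k)$ be the number of elements of $\mathcal P$ greater than $k$. For $|\mathcal P|=a$, the formulas of Section \ref{S:KL} give
\begin{align*}
\pi[\mathcal P;\mathcal Q]&=\sum_{k\in\mathcal P}v^{d(k)}[\mathcal P\setminus\{k\};\mathcal Q,k+e],\\
\tfrac1{[a]!}H_{a+1}[\mathcal P;k,\mathcal Q]&=\begin{cases}v^{-d(k)}[\mathcal P\cup\{k\};\mathcal Q],&k\notin\mathcal P;\\0,&k\in\mathcal P,\end{cases}
\end{align*}
where $[a]!$ is the balanced quantum factorial. Call these operations \emph{take} and \emph{return}.

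Start with an empty pool. Let the queue list, in weakly increasing order, the residues in $[-n,-n+e)$ of the $n$ largest beads of $\kappa$. This vector lies in the Kazhdan-Lusztig basis. As time increases, do the following.
\begin{itemize}
\item At time $x_k$ take, and at time $x_k+e$ return.
\item At time $z\in\beta(\kappa)$, $z\ge-n$, let $r$ be the number of beads of $\kappa$ among $z,z+e,\dots$. Return once, and then take and return $r-1$ times.
\end{itemize}
Every entry added to the queue stays there for time exactly $e$. Just before time $z$, the queue therefore begins with $r$ copies of $z$, and all elements of the pool are less than $z$. A return of $z$ kills the terms whose pool contains $z$, so each of the $r-1$ takes must remove $z$. The net effect at time $z$ is to put $z$ in the pool and append $r-1$ copies of $z+e$ to the queue, with coefficient $1$.

The terms of the final vector are thus indexed by the elements $t_k$ taken at the times $x_k$. The only constraint is that arrivals at, and departures from, each position of the pool alternate, beginning with an arrival. The final pool is the set of beads of a partition whose cells have positions $t_k$. Write the times of departure from each position, in order, along the corresponding diagonal of its quotient. The alternation then reads
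$$\dots<T(i,j-1)+e<T(i,j)<T(i+1,j)+e<\cdots,$$
together with the condition that a bead $z$ of $\kappa$ leaves only after time $z$. These are the conditions for $T$ to be a tableau.

The take at time $x_k$ contributes the exponent
$$|\beta(\kappa)\cap(t_k,x_k)|-|I_k|+|\{j\mid x_j+e<x_k,\ t_j+e>t_k\}|,$$
and the return at time $x_k+e$ contributes the negative of
$$|\beta(\kappa)\cap(t_k+e,x_k+e)|-|\{j\mid x_j-e<x_k,\ t_j-e>t_k\}|+|I_k|.$$
The first terms of these expressions differ by the number of $\theta_a$ in $(t_k,x_k)$. So the two contributions add up to $W_k-2|I_k|$, and the final vector is $B_\x$. It is therefore bar-invariant, and its product with some quantum factorials is an $\mathbb N[v^{\pm1}]$-combination of Kazhdan-Lusztig basis elements. This proves the first assertion.

For the second, list the pool in increasing order, followed by the other beads in the order in which they will enter it. A take or return of $k$ moves one bead past $d(k)$ beads of the pool, and past a number of other beads which is independent of $T$. The sign of the total permutation is $\sigma(\sh T)$.
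\end{proof}

\begin{cor}\label{C:bar}\hfill
\begin{enumerate}
\item If $L^0_\mu$ has non-zero coefficient in $\chi_\x$, then $\x$ has a tableau of shape $\mu$ and degree at most $0$.
\item Let $\mathcal T$ be a non-empty set of tableaux for $\x$, and let $d\in\Z$ be such that $\sum_{T\in\mathcal T}v^{d+\deg T}s_{\sh T}$ is bar-invariant. Suppose that all exponents are non-negative and at most one is zero. Then exactly one is zero, and $\sum_{T\in\mathcal T}\sfs_{\sh T}=\sfL^0_\lambda$ for the corresponding shape $\lambda$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), $m_\mu\ne0$, so its lowest term has degree at most $0$. The coefficient of $s_\mu$ in $B_\x$ is $m_\mu+\sum_{\lambda\ne\mu}m_\lambda g_{\mu\lambda}$, and by positivity the lowest terms of the summands cannot cancel. For (2), a bar-invariant element of $\sum_\lambda\Z[v]s_\lambda$ is determined by its constant term. The given sum is therefore $G_\lambda$, and we put $v=-1$.
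\end{proof}

We shall need to vary the core. Let $\theta_1<\dots<\theta_e$ be any real numbers which are pairwise incongruent modulo $e$. Some increasing bijection of $\mathbb R$ commuting with translation by $e$ carries them to the largest beads of a core, and this core is unique. Such a bijection preserves types.

\begin{lem}\label{L:deform}
Let $\x$ and $\tilde\x$ be loadings of the same type for cores $\kappa$ and $\tilde\kappa$. Let $g$ be a rational combination of the $\chi_{\x_S}$ with $|S|$ fixed, and let $\tilde g$ be the same combination for $\tilde\x$. Then $\pm g$ is an irreducible character over $\mathbb F$ if and only if $\pm\tilde g$ is.
\end{lem}

\begin{proof}
The real configurations $(\theta,\x)$ of a given type form a convex open set. Join the two configurations by a path in it along which two coordinates become congruent modulo $e$ only finitely often, one pair at a time. The core changes only when two of the $\theta_a$ become congruent. So we may assume that $\tilde\kappa$ is obtained from $\kappa$ by removing all of its $k>0$ removable $i$-nodes, and that $\tilde\x=\x$ has no point in $(i-1,i)+e\Z$.

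The $i$-restriction and $i$-induction operators $E_i$ and $F_i$ act on wedges as derivations, by $u_z\mapsto u_{z-1}$ and $u_{z-1}\mapsto u_z$ for $z\equiv i$. For these $z$, the intervals $(z-1,\infty)$ and $(z,\infty)$ contain the same points. The formula in Lemma \ref{L:paths}(1), applied to arbitrary wedges, therefore defines an operator commuting with $E_i$ and $F_i$. Hence
$$F_ig=0=E_i\tilde g,\qquad E_i^{(k)}g=\tilde g,\qquad F_i^{(k)}\tilde g=g.$$
The divided powers take characters of modules to characters of modules. If $\pm g$ is a sum of two non-zero characters, then $F_i$ kills both. Since $F_i^{(k)}E_i^{(k)}$ is the identity on the kernel of $F_i$ in this block, $\pm\tilde g$ is also such a sum. The converse is symmetric.
\end{proof}

\section{Generic simple modules}

Let $T$ be a tableau. The \emph{support} of $j$ is the following wall. It is $\theta_a$ if $x_j$ is the corner entry of $\lambda^a$. It is $x_i+e$ if $x_j$ has left neighbour $x_i$. Otherwise it is $x_i-e$, where $x_i$ is the upper neighbour of $x_j$. The support of $j$ is less than $x_j$ and ends at $t_j$, and distinct indices have distinct supports. So $k$ crosses the support of every $j\in I_k$, and
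$$U_k:=W_k-|I_k|\ge0$$
counts its other crossings.

A \emph{cluster} is a maximal set of consecutive points with no wall between them. Permuting the entries within a cluster takes tableaux to tableaux and preserves $\sum_kW_k$. These entries have distinct positions, because a wall separates any two entries on one diagonal. Call $T$ \emph{reduced} if $t_k$ decreases with $k$ on each cluster, and call an inversion \emph{outer} if it involves two clusters. With $r$ running over the sizes of the clusters, define the \emph{reduced degree} of a reduced tableau by
$$\deg'T=\deg T+\sum_r\binom r2=\sum_kU_k-|\{\text{outer inversions}\}|.$$
Then $\sum_{T\text{ reduced}}v^{\deg'T}s_{\sh T}=B_\x/\prod_r[r]!$, which is bar-invariant. Put $\chi'_\x=\chi_\x/\prod_rr!$. A reduced tableau is \emph{tight} if it has no outer inversion and every $U_k$ is zero.

\begin{lem}\label{L:tight}
If $T$ is tight and $T'$ is reduced, then $t'_k\le t_k$ for all $k$. In particular, there is at most one tight tableau, and its shape is the largest shape of a tableau for $\x$.
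\end{lem}

\begin{proof}
Suppose that $\delta=\max_k(t'_k-t_k)$ is positive. Following supports in $T'$ towards a corner, we find an index $k$ attaining $\delta$ whose support in $T'$ is not $x_i\pm e$ for another index $i$ attaining $\delta$.

Let $j\le k$ lie in the cluster of $k$. The support of $j$ in $T'$ is less than $x_k$. Its end in $T$ is at least $t'_j-\delta\ge t'_k-\delta=t_k$. The first inequality is strict for $j=k$, and the second for $j<k$. So $k$ crosses all these walls in $T$, and $W_k>|I_k|$. This contradicts tightness.
\end{proof}

Call $\x$ \emph{good} if every reduced tableau with an outer inversion has positive reduced degree. By Corollary \ref{C:bar}(2) and Lemma \ref{L:tight}, if $\x$ is good, then $\chi'_\x$ is either zero or $\sfL^0_\lambda$, where $\lambda$ is the shape of the tight tableau.

\begin{prop}\label{P:sep}
Suppose that $\rho(x_{k+1})\ge\rho(x_k)+2$ for all $k$. Then $\x$ is good. If also $\rho(x_1)\ge1$, there is a unique $\lambda$ with core $\kappa$ such that $\x(\lambda)$ has the type of $\x$, and $\chi_\x=\sfL^0_\lambda$.
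\end{prop}

\begin{proof}
All clusters are single points. If $I_k$ has least element $j$, then $k$ crosses at least $2(k-j)\ge2|I_k|$ walls $\theta_a$ between $x_j$ and $x_k$, and also the support of $j$. So $W_k>2|I_k|$, and $\x$ is good.

If $\rho(x_1)\ge1$, placing each $x_k$ alone in component $\rho(x_k)$ gives a tableau. So there is a tight tableau, of shape $\lambda$ say. It has no inversions or crossings. Hence $\rho(t_k)=\rho(x_k)$, and for $j<k$ we have $t_k-t_j\le e$ if $x_j$ and $x_k$ are near, and $t_k-t_j\ge e$ otherwise. In the case of equality the two cells are comparable, and their order decides nearness in both $\x$ and $\x(\lambda)$. Thus $\x(\lambda)$ has the type of $\x$. Conversely, if $\x(\mu)$ has this type, then $T_\mu$ is tight, so $\mu=\lambda$.
\end{proof}

This partition is easy to find. By induction along supports, its positions form the least solution of $t_k\ge\theta_{\rho(x_k)}$ and the inequalities on $t_k-t_j$ in the proof.

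\begin{lem}\label{L:ranks}
Suppose that $\alpha_{\lambda\mu}\ne0$ and that $\lambda$ or $\mu$ is generic. Then $\lambda$ and $\mu$ have the same ranks.
\end{lem}

\begin{proof}
We have $\mu\preceq\lambda$, so $\mu$ is restricted by \eqref{E:restricted}. Hence $L^0_\lambda\notin J$, and $\lambda$ is restricted too. Theorem \ref{T:known}(3) gives $\alpha_{m(\lambda)m(\mu)}=\alpha_{\lambda\mu}$, so that $m(\mu)\preceq m(\lambda)$.

For restricted $\eta$, put $\y(\eta)=\x(m(\eta))^*$. Modulo $J$, Theorem \ref{T:conj} reads $\omega\chi_\x\equiv\pm\chi_{\x^*}$. So by \eqref{E:occurs}, $L^0_\eta$ has non-zero coefficient in $\chi_{\y(\eta)}$. By Corollary \ref{C:bar}(1), $\y(\eta)$ has a tableau of shape $\eta$ and degree at most $0$. Using \eqref{E:bound}, we obtain
$$\rho(\tau_k(\mu))\le\rho(\tau_k(\lambda))\le\rho(y_k(\lambda))\le\rho(y_k(\mu)).$$
If $\eta$ is generic, the same congruence and Proposition \ref{P:sep} show that $\y(\eta)$ has the type of $\x(\eta)$. So if $\mu$ is generic, the outer terms are equal and we are done.

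Suppose that $\lambda$ is generic, with ranks $a_k$. Take a tableau $T$ for $\y=\y(\mu)$ of shape $\mu$ and degree at most $0$. Let $\gamma$ be the permutation with $t_k=\tau_{\gamma(k)}(\mu)$ which is increasing on indices of equal position. The number of walls $\theta_a$ crossed by $k$ is
$$\rho(y_k)-\rho(t_k)\ge\max(0,a_k-a_{\gamma(k)})\ge4\max(0,k-\gamma(k)).$$
Hence $\deg T\ge2\sum_k|k-\gamma(k)|-2\operatorname{inv}(\gamma)$. By the inequality of Diaconis and Graham \cite{DG}, this is positive unless $\gamma=1$. So $\gamma=1$, and then $\deg T\le0$ forces $\rho(y_k)=\rho(t_k)$ for all $k$. The outer terms are again equal.
\end{proof}

\begin{thm}\label{T:James}
Let $p$ be arbitrary. If $\lambda$ or $\mu$ is generic, then $\alpha_{\lambda\mu}=\delta_{\lambda\mu}$. Thus, for generic $\lambda$, we have $\sfL_\lambda=\chi_{\x(\lambda)}$, and the column of the decomposition matrix indexed by $\lambda$ is independent of $p$.
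\end{thm}

\begin{proof}
By Lemma \ref{L:ranks} we may assume that $\lambda$ is generic, with ranks $a_k$. Let $\x=\x(\lambda)$, so that $\chi_\x=\sfL^0_\lambda$. We must show that $\pm\chi_\x$ is irreducible over $\mathbb F$.

By Lemma \ref{L:deform}, we may move the $\theta_a$ as long as the type of $\x$ is preserved. Move $\theta_{a_k}$ and $\theta_{a_k+1}$ very close to $x_k$, on either side of it, for every $k$. Every loading with ranks $a_1,\dots,a_w$ then has graph $\Gamma(\x)$. By Proposition \ref{P:sep}, the new block contains only one partition with these ranks. By Lemma \ref{L:ranks}, its simple character in characteristic $0$ remains irreducible over $\mathbb F$.
\end{proof}

\section{Weight $3$ blocks}

We now list all the characters $\sfL^0_\lambda$ of weight at most $3$. We name the function $\chi'_\x$ by the ranks of the points in increasing order, with an exponent for a cluster of two points. We write
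\begin{itemize}
\item $[a,b]$, $[a,b,c]$, $[a^2,c]$ or $[a,c^2]$ if all the points are near;
\item $[a,b\,|\,c]$ or $[a\,|\,b,c]$ if the only edge of $\Gamma(\x)$ is $12$ or $23$ respectively;
\item $\langle a,b,c\rangle$ if $\Gamma(\x)$ is the path with edges $12$ and $23$.
\end{itemize}
Such a name is used only when a loading of that type exists.

Two families are easily evaluated. Suppose first that no two distinct clusters are near. Then every entry of $\lambda^a$ exceeds $\theta_a$, since an entry can be smaller than its upper neighbour only within a cluster. By Lemma \ref{L:paths}(2),
\begin{equation}\label{E:far}
\chi'_\x=\prod s_{1^r}(a),
\end{equation}
with one factor for each cluster of size $r$ and rank $a$. Next let $r\in\{1,2\}$ and $a<c$. In a tableau for $[a^r,c]$ every component is a column. Either all cells lie in the first $a$ components, or the last point heads one further column. Hence
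\begin{equation}\label{E:near}
[a^r,c]=(r+1)s_{1^{r+1}}(a)+\sum_{a<i\le c}\bigl(s_{1^{r+1}}[A_a+Z_i]-s_{1^{r+1}}(a)\bigr).
\end{equation}

\begin{Def}
A \emph{symbol} is one of the following functions.
\begin{enumerate}
\item A product $\prod_{a=0}^es_{\nu^a}(a)$, provided there is a chain with $\nu^a_1$ points of rank $a$ for each $a$.
\item $[a,b]$ with $b\ge a+2$, or $[a,b,c]$ with $b\ge a+2$ and $c\ge b+2$.
\item $[a,b\,|\,c]$ with $b\ge a+2$, or $[a\,|\,b,c]$ with $c\ge b+2$.
\item $\langle a,b,c\rangle$ with $a<b<c$ and $c\ge a+3$, or $Y_b=\langle b-1,b,b+1\rangle-s_{1^3}(b)$.
\item $[a^2,c]$ or $[a,c^2]$ with $c\ge a+3$, or $V_a=[a^2,a+2]-s_{1^3}(a)$.
\end{enumerate}
\end{Def}

\begin{prop}\label{P:symbols}
Every symbol is zero or equals $\sfL^0_\mu$ for some $\mu$.
\end{prop}

\begin{proof}
A symbol of kind (1) vanishes if $\nu^0\ne\emptyset$. Otherwise, replace each point of the chain by a large cluster. By \eqref{E:far} and the dual Jacobi-Trudi formula, the symbol is a combination of the functions $\chi$ of subloadings. The same type occurs for the core of Theorem \ref{T:LM} when $N$ is large. By Lemma \ref{L:deform}, the symbol is $\pm\sfL^0_\mu$, and the sign is $+$ because its coefficients in the basis $\sfs_\lambda$ are non-negative. Kind (2) is covered by Proposition \ref{P:sep}.

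For the other kinds, let $T$ be a reduced tableau with an outer inversion, and put $\phi_k=W_k-2|I_k|$. Suppose that $x_1$ and $x_3$ are not near. If $3$ does not cross $x_1+e$, then $t_3\ge t_1+e$. This gives two observations.
\begin{itemize}
\item[(A)] If $x_2,x_3$ are near and $t_2<t_1$, then $3$ crosses $x_1+e$ or $2$ crosses $x_3-e$.
\item[(B)] If $x_1,x_2$ are near and $t_3<t_2$, then $3$ crosses $x_1+e$ or $1$ crosses $x_2-e$.
\end{itemize}

\textbf{Case $[a,b\,|\,c]$.} If $I_2\ne\emptyset$, then $\phi_2\ge(b-a)+1-2>0$. For each $j\in I_3$, the index $3$ crosses both $x_j+e$ and the support of $j$. These walls are distinct, so $\phi_3\ge0$. If $1\in I_3$, it also crosses at least two walls $\theta_i$ between $x_1$ and $x_2$, of which at most one has been counted. If $I_3=\{2\}$, then (B) gives a further crossing. So $\deg T>0$.

\textbf{Case $[a\,|\,b,c]$.} If $I_2\ne\emptyset$, then $2$ crosses $x_1+e$ and the support of $1$, so $\phi_2\ge0$. If $I_3=\emptyset$, then (A) gives a further crossing. Otherwise $3$ crosses the supports of the members of $I_3$ and at least two walls $\theta_i$ between $x_2$ and $x_3$. This gives $\phi_3>0$ unless $I_3=\{1,2\}$. In that case $3$ also crosses $x_1+e$, and if this is the support of $2$, it crosses $x_2-e$ as well. So $\deg T>0$.

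\textbf{Case $\langle a,b,c\rangle$ with $a<b<c$.} If $I_2\ne\emptyset$, then $2$ crosses $\theta_b$ and the support of $1$, so $\phi_2\ge0$. Similarly $\phi_3\ge0$ if $I_3=\{2\}$. If $1\notin I_3$, then (A) or (B) gives a further crossing. If $1\in I_3$, then $3$ crosses $\theta_{a+1},\dots,\theta_c$, the wall $x_1+e$, and the supports of the members of $I_3$. So $\phi_3>0$, unless $c=a+2$, $2\in I_3$ and the support of $2$ is $\theta_b$. Thus $\deg T>0$ unless $c=a+2$ and $t_3<t_1<t_2$.

Let $c=a+2$. The shapes of the tableaux with $t_3<t_1<t_2$ are the unions of columns in the first $b$ components, and each occurs once. These are also the shapes of the reduced tableaux for a cluster of three points of rank $b$. Compared with that cluster, the middle cell loses the crossing with $\theta_b$, the lowest cell gains those with $\theta_{b+1}$ and $x_1+e$, and there is one inversion fewer. So the degree equals the reduced degree for the cluster. The sum over the remaining tableaux is therefore bar-invariant, and Corollary \ref{C:bar}(2) applies to $Y_b$.

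\textbf{Case $[a^2,c]$ with $c\ge a+2$.} Here $U_3\ge c-a$. So $\deg'T>0$ unless $c=a+2$ and $t_3<t_2<t_1$. For $c=a+2$, the tableaux with $t_3<t_2<t_1$ correspond to the reduced tableaux for a cluster of three points of rank $a$. They have two more crossings, and hence the same reduced degree. Removing them proves the claim for $V_a$.

\textbf{Case $[a,c^2]$.} The index $3$ crosses $c-a\ge3$ walls $\theta_i$ between $x_1$ and $x_2$. At most one is the support of $2$, and none is if $t_2<t_1$. So $U_3$ exceeds the number of outer inversions.
\end{proof}

\begin{Def}\label{D:symbol}
Let $\lambda$ have weight at most $3$ and ranks $a\le b\le c$, as far as these exist, and let $\Gamma=\Gamma(\x(\lambda))$. If $\Gamma$ has no edges, the \emph{symbol of $\lambda$} is $\prod_is_{(r_i)}(i)$, where $r_i$ is the number of ranks equal to $i$. If $\lambda$ has weight $2$ and $\Gamma$ is an edge, it is $[a,b]$ for $b\ge a+2$ and $s_{1^2}(b)$ for $b=a+1$. Otherwise it is given by the table
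$$
\begin{array}{l|l|l}
\Gamma&\text{ranks}&\text{symbol}\\\hline
\text{edge }12&b\ge a+2&[a,b\,|\,c]\\
&b=a+1<c&s_{1^2}(b)\,(c)\\
&b=a+1=c&s_{21}(b)\\\hline
\text{edge }23&c\ge b+2&[a\,|\,b,c]\\
&c=b+1&(a)\,s_{1^2}(c)\\\hline
\text{path}&a<b<c,\ c\ge a+3&\langle a,b,c\rangle\\
&a+1=b=c-1&Y_b\\
&a<b=c&(a)\,s_{1^2}(c)\\
&a=b<c&\Omega_{b,c}\\\hline
\text{triangle}&b\ge a+2,\ c\ge b+2&[a,b,c]\\
&b\ge a+2,\ c=b+1&[a,c^2]\\
&b=a+1&\Omega_{b,c}
\end{array}
$$
where $\Omega_{b,c}$ is $[b^2,c]$, $V_b$ or $s_{1^3}(c)$ according as $c-b$ is at least $3$, is $2$, or is $1$.
\end{Def}

\begin{prop}\label{P:label}
Every partition $\lambda$ of weight at most $3$ has a symbol, and this symbol equals $\sfL^0_\lambda$.
\end{prop}

\begin{proof}
The cells have distinct positions, so consecutive points of $\x(\lambda)$ are separated by the support, in $T_\lambda$, of the larger one. Unless $\Gamma$ is the path, the only walls between near points are among the $\theta_i$, so near points have distinct ranks. For the path, $a=b=c$ would force the supports of $2$ and $3$ to be $x_3-e$ and $x_1+e$, giving $t_2=t_3-e=t_1$. So the list is exhaustive.

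Suppose that a cluster is near the next point and is separated from it by a single wall. Move the cluster to just above that point, and repeat while possible, working from the left. The wall passed is the support of the point joined. It does not end at the position of a moved entry, so the filling remains a tableau. Each moved entry acquires one crossing, with the support of the new member of its cluster. So we reach a loading $\x$ with a tight tableau of shape $\lambda$, and $\sfs_\lambda$ is the leading term of $\chi'_\x$ by Lemma \ref{L:tight}.

The symbol of $\lambda$ is $\chi'_\x$, with two kinds of exception. For $Y_b$ and $V_b$ we have discarded some tableaux which are not tight. For a product in which two clusters have equal rank, we have discarded a non-negative combination of the $\sfs_\mu$. By \eqref{E:far}, this is also a combination of the functions $\chi$ of loadings obtained by moving points down to a lower cluster, and these have no tableau of shape $\lambda$ by \eqref{E:bound}. So the symbol always has leading term $\sfs_\lambda$, and Proposition \ref{P:symbols} completes the proof.
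\end{proof}

In weights $1$ and $2$ we also need to pass from symbols to partitions. Put $\theta_0=-\infty$. Comparison with Definition \ref{D:symbol} shows that the non-zero symbols belong to the partitions with the following positions:
\begin{equation}\label{E:small}
\begin{array}{ll}
\theta_a&\text{for }(a);\\
\theta_a,\ \max(\theta_b,\theta_a+e)&\text{for }(a)(b)\text{ if }a<b,\text{ and for }s_2(a)\text{ if }a=b;\\
\max(\theta_a,\theta_b-e),\ \theta_b&\text{for }[a,b],\text{ and for }s_{1^2}(b)\text{ if }a=b-1.
\end{array}
\end{equation}

\section{Alvis-Curtis duality}

We begin with arbitrary weight. Let $\lambda$ be generic, with core $\kappa$ and weight $w$, and put $\x=\x(\lambda)$ and $\Gamma=\Gamma(\x)$. For $S\subseteq\{1,\dots,w\}$, let $\lambda[S]$ be the partition with core $\kappa'$ and weight $|S|$ whose loading has the type of $\x_S^*$. It exists and is unique by Proposition \ref{P:sep}.

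\begin{thm}\label{T:generic}
Let $p$ be arbitrary and let $\lambda$ be generic. Write $\omega X_{\Gamma\setminus S}=\sum_\nu N_\nu(S)L^{\rm cl}_\nu$. Then
$$
a_{\lambda\mu}=\begin{cases}(-1)^{(e-1)w+|S|}\sigma(\lambda)\sigma(\mu)\,N_\nu(S),&\text{if }\mu=\lambda[S]+e\nu\text{ for some }S,\nu;\\0,&\text{otherwise.}\end{cases}
$$
If $p=0$ or $p>w$, then $N_\nu(S)$ is the number of ways of filling the Young diagram of $\nu'$ with the points $x_k$, $k\notin S$, so that the entry to the right of any $x$ exceeds $x+e$ and the entry below it exceeds $x-e$.
\end{thm}

\begin{proof}
The partitions $\lambda[S]$ have ranks $e-\rho(x_k)$, $k\in S$. So they are distinct and generic, and in particular restricted. By Theorem \ref{T:James}, we have $\chi_\x=\sfL_\lambda$ and $\chi_{\x_S^*}=\sfL_{\lambda[S]}$. Theorems \ref{T:conj} and \ref{T:known}(2) now give
$$\D\sfL_\lambda=\sum_{S,\nu}(-1)^{|S|}N_\nu(S)\,\sfL_{\lambda[S]+e\nu}.$$
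If $p=0$ or $p>w$, then $N_\nu(S)$ is the coefficient of $s_{\nu'}$ in $X_{\Gamma\setminus S}$, which is given by Lemma \ref{L:paths}(2).
\end{proof}

\begin{eg*}
Let $\kappa=\emptyset$ and $p>w$, and let $\lambda$ be generic with all components of size at most $1$. Then $\Gamma$ is complete, and $\omega X_{\Gamma\setminus S}=r!\,s_{(r)}$ with $r=w-|S|$. The row of $\lambda$ has exactly $2^w$ non-zero entries, namely $\pm r!$ in the columns $\lambda[S]+(er)$.
\end{eg*}

We turn to complete blocks of weight $w\le3$, with $p=0$ or $p>w$. For restricted $\mu$, Theorem \ref{T:known}(2) gives
\begin{equation}\label{E:LR}
\sfL_{\mu+e\eta}\Fr(s_\nu)=\sum_\xi c^\xi_{\eta\nu}\sfL_{\mu+e\xi},\qquad\D\sfL_{\mu+e\nu}=(\D\sfL_\mu)\Fr(s_{\nu'}),
\end{equation}
where the $c^\xi_{\eta\nu}$ are Littlewood-Richardson coefficients. So it suffices to treat restricted partitions. For an expression $P$ in the $s_\nu(a)$ and $[a,b]$, let $\bar P$ be the expression for the core $\kappa'$ obtained by replacing these by $s_\nu(e-a)$ and $[e-b,e-a]$. We read
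$$(a)(a)=s_2(a)+s_{1^2}(a),\qquad[a,a+1]=s_{1^2}(a)+s_{1^2}(a+1),$$
the latter by \eqref{E:near}.

\begin{thm}\label{T:three}
Let $\lambda$ be a restricted partition with core $\kappa$, weight $w\le3$ and symbol $g$. Suppose that $p=0$ or $p>w$.
\begin{enumerate}
\item If $g=\prod_as_{\nu^a}(a)$, then
$$\D\sfL_\lambda=\sum_{\eta^a\subseteq\nu^a}(-1)^{\sum_a|\eta^a|}\prod_as_{\eta^a}(e-a)\cdot\Fr\Bigl(\omega\prod_as_{\nu^a/\eta^a}\Bigr),$$
and the term with all $\eta^a=\nu^a$ is $(-1)^w\sfL_{m(\lambda)}$.
\item If $g=[a,b]$, then
$$\D\sfL_\lambda=\sfL_{m(\lambda)}-\bigl((e-a)+(e-b)\bigr)\Fr(s_1)+2\,\sfL_{\kappa'}\Fr(s_2),$$
where $(e-a)$ and $(e-b)$ denote symbols of weight $1$.
\item In all other cases,
$$\D\sfL_\lambda=-\sfL_{m(\lambda)}+\bar P\Fr(s_1)-\bar Q\Fr(s_2)-\bar R\Fr(s_{1^2})+\sfL_{\kappa'}\Fr(N),$$
with $P$, $Q$, $R$ and $N$ as below. For $Y_b$ we put $a=b-1$ and $c=b+1$.
\end{enumerate}
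{\footnotesize
$$
\begin{array}{l|l|l|l|l}
g&P&Q&R&N\\\hline
{[a,b\,|\,c]},\ [c\,|\,a,b]&[a,b]+(a)(c)+(b)(c)&(a)+(b)+2(c)&(a)+(b)&2s_3+2s_{21}\\
\langle a,b,c\rangle&[a,b]+[b,c]+(a)(c)&2(a)+(b)+2(c)&(b)&4s_3+s_{21}\\
Y_b&s_{1^2}(a)+s_{1^2}(b)+s_{1^2}(c)+(a)(c)&2(a)+2(c)&(b)&3s_3+s_{21}\\
{[a,b,c]}&[a,b]+[a,c]+[b,c]&2(a)+2(b)+2(c)&0&6s_3\\
{[a^2,c]}&s_{1^2}(a)+[a,c]&2(a)+(c)&0&3s_3\\
{[a,c^2]}&s_{1^2}(c)+[a,c]&(a)+2(c)&0&3s_3\\
V_a&[a,a+2]&(a)+(a+2)&0&2s_3
\end{array}
$$}
Each symbol of weight $1$ or $2$ on the right-hand sides is zero or is the character $\sfL_\mu$ specified by \eqref{E:small}. Together with \eqref{E:LR}, these formulas give every $a_{\lambda\mu}$ in weight at most $3$.
\end{thm}

\begin{proof}
By Theorem \ref{T:known}(4) and Proposition \ref{P:label}, we may take $p=0$ and $\sfL_\lambda=g$. Write $A'_i$ and $Z'_i$ for the alphabets of $\kappa'$. The formula in (1) follows from
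$$\D s_\nu[A_a]=s_{\nu'}[A'_e-A'_{e-a}]=\sum_\eta(-1)^{|\eta|}s_\eta[A'_{e-a}]\,s_{\nu'/\eta'}[A'_e].$$
For $V_a$, equation \eqref{E:near} gives
$$V_a=s_{1^3}[A_a+Z_{a+1}]+s_{1^3}[A_a+Z_{a+2}],\qquad[a,a+2]=s_{1^2}[A_a+Z_{a+1}]+s_{1^2}[A_a+Z_{a+2}].$$
The same calculation then shows that
$$\D V_a=\sum_{k=0}^3(-1)^k\bigl(s_{1^k}[A'_{e-a-2}+Z'_{e-a-1}]+s_{1^k}[A'_{e-a-2}+Z'_{e-a}]\bigr)\Fr(s_{3-k}).$$
This is the last row of the table, with the symbol $V_{e-a-2}$ as the term of weight $3$.

For the other symbols we apply Theorem \ref{T:conj} and divide by the factorials of the cluster sizes. On two vertices, $\omega X_\Gamma$ is $s_2+s_{1^2}$ without the edge and $2s_2$ with it. On three vertices, it is $2s_3+2s_{21}$ for one edge, $4s_3+s_{21}$ for the path, and $6s_3$ for the triangle. The subsets of size $2$ contribute $P$, those of size $1$ contribute $Q$ and $R$, and the empty set contributes $N$. For $Y_b$ we also subtract $\D s_{1^3}(b)$, which is given by (1).

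In each case, the term with no factor $\Fr$ of positive degree is $(-1)^w$ times a symbol for $\kappa'$, and all other terms lie in $J$. By Proposition \ref{P:symbols}, this symbol is zero or of the form $\sfL_\mu$. By Theorem \ref{T:known}(3), it is $\sfL_{m(\lambda)}$.
\end{proof}

\begin{eg*}
Let $e=2$ and $\lambda=(2^2,1^2)$, with $p=0$ or $p\ge5$. Then $(\theta_1,\theta_2)=(-2,-1)$, and the cells have positions $-4,-2,-1$. The graph is the path and the ranks are $0,1,2$, so the symbol is $Y_1$. Theorem \ref{T:three} gives
$$\omega L_{(2^2,1^2)}=L_{(2^2,1^2)}+L_{(2^3)}+L_{(3,1^3)}+L_{(3^2)}+L_{(6)}.$$
\end{eg*}

\begin{rem}\hfill
\begin{enumerate}
\item For $w=2$, Theorem \ref{T:three} is \cite[Theorem 5.12]{ST} in a different labelling. The entries $\pm2$ found there come from the chromatic symmetric function of a single edge.
\item When $p=0$, the proof of Theorem \ref{T:generic} needs only Proposition \ref{P:sep}. So the theorem then holds whenever the ranks lie in $\{1,\dots,e-1\}$ and consecutive ranks differ by at least $2$.
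\end{enumerate}
\end{rem}

\end{document}
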